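\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{The Ghirlanda-Guerra identities from a second difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee showed that Gaussian spin systems satisfy the Ghirlanda-Guerra identities at every nonzero disorder strength at which the limiting free energy is differentiable. We give a short proof. Apart from Gaussian integration by parts and the Poincar\'e inequality, it consists of averaging the inequality $|a-b|\le e^a+e^b-a-b$. It also bounds the error in finite volume by a second difference of the free energy.
\end{abstract}
\maketitle

\section{Introduction}
The Sherrington-Kirkpatrick (SK) model \cite{sk} in a random external field is the random probability measure $G_N$ on $\{-1,1\}^N$ given by
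\[
G_N(\sigma)=\frac{1}{Z_N}\exp\biggl(\frac{\beta}{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i+\gamma\sum_i g_i\sigma_i\biggr).
\]
Here $\beta,\gamma,h$ are real, the $g_{ij}$ and $g_i$ are independent standard Gaussians, and $Z_N$ is the normalizing constant. Brackets $\av{\cdot}$ denote the average over independent samples $\sigma^1,\sigma^2,\ldots$ from $G_N$, called replicas, and $\nu(\cdot)=\ee\av{\cdot}$ includes the average over the disorder. The overlaps of the replicas are $R_{\ell,\ell'}=N^{-1}\sigma^\ell\cdot\sigma^{\ell'}$. For a bounded measurable function $f$ of $(R_{\ell,\ell'})_{1\le\ell<\ell'\le n}$, put
\begin{equation}\label{delta}
\delta_N:=\nu(fR_{1,n+1})-\frac1n\,\nu(f)\nu(R_{1,2})-\frac1n\sum_{\ell=2}^n\nu(fR_{1,\ell}).
\end{equation}
The Ghirlanda-Guerra identities \cite{gg} assert that $\delta_N\to0$ for every $n$ and $f$.

These identities, like the related ones of Aizenman and Contucci \cite{ac}, were first obtained on average over a parameter; see \cite[Section 2.12]{tal03} and \cite{cg}. Talagrand \cite{tal10} obtained them along a suitable sequence of perturbed parameters. Chatterjee \cite{chat} proved the following statement at fixed parameters. In it, $p(\beta,\gamma,h)$ is the limit of $N^{-1}\ee\log Z_N$, which exists by the method of \cite{gt}.

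\begin{thm}[\cite{chat}]\label{thm1}
In the SK model, $\delta_N\to0$ at every point $(\beta,\gamma,h)$ such that $\gamma\neq0$ and $\partial p/\partial\gamma$ exists.
\end{thm}

He also proved a version for a general class of models. We use a setting that contains both results. For each $N$, let $\mu_N$ be a nonrandom probability measure on $\{-1,1\}^N$, and let $u=u_N$ and $v=v_N$ be nonrandom maps from $\{-1,1\}^N$ into Euclidean spaces of any finite dimensions. Suppose that for all $\sigma$,
\[
|u(\sigma)|^2\le KN,\qquad |v(\sigma)|^2=r_NN\le KN,
\]
where $r_N$ does not depend on $\sigma$ and $K$ depends on neither $\sigma$ nor $N$. Let $g'$ and $g$ be independent standard Gaussian vectors in these two spaces, and define
\[
\psi_N(\gamma):=\frac1N\log\sum_\sigma\mu_N(\sigma)e^{g'\cdot u(\sigma)+\gamma g\cdot v(\sigma)},\qquad p_N(\gamma):=\ee\psi_N(\gamma).
\]
The Gibbs measure $G_N$ is now proportional to the summand, the overlaps are $R_{\ell,\ell'}=N^{-1}v(\sigma^\ell)\cdot v(\sigma^{\ell'})$, and $\delta_N$ is again given by \eqref{delta}.

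\begin{thm}\label{thm2}
Let $\gamma\ne0$. If $p_N$ converges pointwise near $\gamma$ to a function $p$ that is differentiable at $\gamma$, then $\delta_N\to0$. Moreover, with no assumption on the limit, if $|f|\le1$ and $0<t\le1$ then
\begin{equation}\label{main}
n|\gamma|\,|\delta_N|\le\frac{p_N(\gamma+t)+p_N(\gamma-t)-2p_N(\gamma)}{t}+\frac{C}{t\sqrt N},
\end{equation}
where $C=2+2(2+|\gamma|)\sqrt K$.
\end{thm}

The general theorem of \cite{chat} is the case in which $u=0$ and $v$ has $O(N)$ coordinates, each bounded by $1$. This covers the random field Ising model, and the Edwards-Anderson model with its bond overlap. For Theorem~\ref{thm1}, take $u(\sigma)=(\beta\sigma_i\sigma_j/\sqrt N)_{i<j}$, $v(\sigma)=\sigma$ and $\mu_N(\sigma)\propto e^{h\sum_i\sigma_i}$. Normalizing $\mu_N$ only shifts the free energy by the constant $\log(2\cosh h)$.

The condition $\gamma\ne0$ is not written in the general theorem of \cite{chat}, but it is used in the proof there and cannot be dropped. Indeed, let $u=0$ and $v(\sigma)=\sigma$, and let $\mu_N$ be uniform on the two constant configurations. Then $p_N(\gamma)=N^{-1}\ee\log\cosh(\gamma\sum_i g_i)\to0$ for all $\gamma$, so $p$ is differentiable everywhere. Yet at $\gamma=0$, the choice $n=2$, $f=\operatorname{sign}(R_{1,2})$ gives $\delta_N=-1/2$.

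The usual route to the identities, which we also take, is to show that the energy $g\cdot v(\sigma)/N$ concentrates under $\nu$. Chatterjee treats disorder and thermal fluctuations separately, the former by convexity and the latter by a Hermite expansion of the free energy. Panchenko \cite{pan} keeps this division and replaces the expansion by a differential inequality in $\gamma$. For disorder with a gauge symmetry, the recent papers \cite{almp,franz} obtain such identities without a differentiability hypothesis, using the Brascamp-Lieb inequality. That symmetry is absent for a general $\mu_N$.

The closest earlier work is that of Auffinger and Chen \cite{auch}. From it we take the idea of tilting $\gamma$ to $\gamma\pm t$, which goes back to large deviation theory \cite{ellis}. They prove a Chernoff bound for each tail of the energy and integrate these bounds. This leaves an exponential factor, which they control by using convexity and choosing the tilt according to the realization of the disorder.

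We instead center the energy at a difference quotient of $\psi_N$ and apply one pointwise inequality to two log-likelihood ratios. This step is akin to the classical bound on the mean absolute log-likelihood ratio in terms of relative entropy, due to Pinsker (see \cite{barron}). The resulting estimate \eqref{key} holds for every $t>0$, and its right side is linear in $\psi_N$, so it can be averaged over the disorder as it stands. The proof needs no tail estimates, no random choice of tilt, no convexity of the free energy, and no differentiation in $\gamma$ at finite $N$.

\section{Proof}
It is enough to prove \eqref{main}. To deduce the first assertion of Theorem~\ref{thm2}, and with it Theorem~\ref{thm1}, rescale $f$ so that $|f|\le1$ and let $N\to\infty$ with $t$ small and fixed. The right side of \eqref{main} tends to
\[
\frac{p(\gamma+t)-p(\gamma)}{t}-\frac{p(\gamma)-p(\gamma-t)}{t},
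\]
and this tends to $p'(\gamma)-p'(\gamma)=0$ as $t\downarrow0$.

We use two standard facts about a standard Gaussian vector $z$ in $\rr^m$. If $F:\rr^m\to\rr$ is smooth with bounded gradient and $w\in\rr^m$, then
\[
\ee[(w\cdot z)F(z)]=\ee[w\cdot\nabla F(z)],\qquad \var F(z)\le\ee|\nabla F(z)|^2.
\]
The first is integration by parts, and the second is the Poincar\'e inequality \cite[Theorem 3.20]{blm}.

Let $H:=g\cdot v(\sigma^1)/N$. We begin with the customary reduction to the fluctuations of $H$, as in \cite[Section 2.12]{tal03}. For fixed $\sigma^1,\ldots,\sigma^n$, the weight $W=G_N(\sigma^1)\cdots G_N(\sigma^n)$ satisfies
\[
\nabla_gW=\gamma W\biggl(\sum_{\ell=1}^nv(\sigma^\ell)-n\av{v}\biggr).
\]
Integrate by parts in $\ee[HW]$, multiply by $f$, and sum over $\sigma^1,\ldots,\sigma^n$. Since $R_{1,1}=r_N$, this gives
\[
\nu(Hf)=\gamma\biggl(r_N\nu(f)+\sum_{\ell=2}^n\nu(fR_{1,\ell})-n\,\nu(fR_{1,n+1})\biggr).
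\]
In particular $\nu(H)=\gamma(r_N-\nu(R_{1,2}))$, and so $\nu(Hf)-\nu(H)\nu(f)=-n\gamma\delta_N$. A covariance is unchanged by subtracting a constant, so for every $c\in\rr$,
\begin{equation}\label{cov}
n|\gamma|\,|\delta_N|=\bigl|\nu\bigl((H-c)(f-\nu(f))\bigr)\bigr|\le2\,\nu(|H-c|).
\end{equation}

Now comes the main step. Fix the disorder, and let
\[
Y_\pm:=\pm NtH-N\psi_N(\gamma\pm t)+N\psi_N(\gamma).
\]
By the definition of $\psi_N$, we have $\av{e^{Y_\pm}}=1$. Also $Y_+-Y_-=2Nt(H-D)$ and $Y_++Y_-=-2NtS$, where
\[
D:=\frac{\psi_N(\gamma+t)-\psi_N(\gamma-t)}{2t},\qquad
S:=\frac{\psi_N(\gamma+t)+\psi_N(\gamma-t)-2\psi_N(\gamma)}{2t}.
\]
Since $2y\le e^y$ for all real $y$,
\[
|Y_+-Y_-|=2\max(Y_+,Y_-)-(Y_++Y_-)\le e^{Y_+}+e^{Y_-}+2NtS.
\]
Taking the Gibbs average and dividing by $2Nt$, we obtain
\begin{equation}\label{key}
\av{|H-D|}\le S+\frac1{Nt}.
\end{equation}

It remains to replace $D$ by its mean. The gradient of $\psi_N(x)$ with respect to $(g',g)$ is a weighted average of the vectors $N^{-1}(u(\sigma),xv(\sigma))$, so its length is at most $(1+|x|)\sqrt{K/N}$. The Poincar\'e inequality at $x=\gamma\pm t$ therefore gives
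\[
\ee|D-\ee D|\le\frac{\sqrt{\var\psi_N(\gamma+t)}+\sqrt{\var\psi_N(\gamma-t)}}{2t}\le\frac{(2+|\gamma|)\sqrt K}{t\sqrt N}.
\]
Take $c=\ee D$ in \eqref{cov}. By the triangle inequality and \eqref{key},
\[
n|\gamma|\,|\delta_N|\le2\,\ee S+\frac{2}{Nt}+\frac{2(2+|\gamma|)\sqrt K}{t\sqrt N}.
\]
Since $2\,\ee S$ is the first term on the right of \eqref{main} and $1/N\le1/\sqrt N$, this proves \eqref{main}.\qed

\end{document}
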